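\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[Global attraction to spiky patterns]{Global Attraction to Spiky Patterns in a Chemotaxis--Consumption Model with Signal-Dependent Motilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the boundary spike of a chemotaxis--consumption system with motility $w^p$ attracts large solutions in $\R_+\times\mathbb{T}^{n-1}$, for all $p>0$ and $\alpha>1$, when the signal diffuses sufficiently fast. Earlier results for this model concern small weighted perturbations of the spike. Let $b$ be the boundary value of the signal, $D$ its diffusivity, and $\lambda$ the cell mass. On the half-line we need only $b^p\le\eps_*D$, and the mass and the initial density may be arbitrarily large. For $n=2$ we also need $\lambda\le\eps_*D$, and the initial density may still be arbitrarily concentrated. For $n\ge3$ the lower bound on $D$ depends on the data. In each case there is a unique global classical solution, and its density converges in $L^1\cap L^\infty$ to the spike of the same mass. Compactly supported populations in an initially uniform signal are included.

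The proof uses no Lyapunov functional. We show that the degeneracy of the motility produces a quadratic absorption term in the density equation. This gives a pointwise bound of Keller--Osserman type, which keeps the cells from escaping to infinity. A Liouville theorem for entire solutions then identifies the limit.
\end{abstract}
\maketitle

\section{Introduction}
Let $n\ge1$, $\mathbb{T}=\R/\mathbb{Z}$ and $\Omega=\R_+\times\mathbb{T}^{n-1}$, with points $x=(x_1,x')$. This paper is about large solutions of
\begin{equation}\label{eq:model}
\left\{
\begin{aligned}
u_t&=\nabla\cdot\big(w^p\nabla u-(\alpha-1)p\,uw^p\nabla\log w\big),\\
w_t&=D\Delta w-uw
\end{aligned}
\right.
\end{equation}
in $\Omega\times(0,\infty)$, where $p>0$, $\alpha>1$ and $D>0$. Cells of density $u$ climb the gradient of a signal $w$, which they consume, and they slow down where the signal is scarce. The wall $x_1=0$ is impermeable to the cells and holds the signal at a level $b>0$:
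\begin{equation}\label{eq:ibc}
\begin{gathered}
u_{x_1}-(\alpha-1)p\,u(\log w)_{x_1}=0,\quad w=b\qquad\text{on }x_1=0,\\
(u,w)(\cdot,0)=(u_0,w_0).
\end{gathered}
\end{equation}
For each mass $\lambda>0$ there is an explicit steady state $(U,W)(x_1)$ concentrated at the wall, called the spike. Such states are meant to describe the accumulation of aerobic bacteria at a surface that supplies oxygen~\cite{Tuval}. To explain this accumulation, one has to show that the spike forms from a population that does not already resemble it.

The existing theory is local. Carrillo, Li and Wang~\cite{CLW} found the spike for constant motility on the half-line and proved its stability under small weighted perturbations. Song and Li, and then Song, Li and Zhang, treated signal-dependent motilities on the half-line; see the account in~\cite[Section~1]{CXX}. The starting point of the present paper is the work of Chang, Xu and Xu~\cite{CXX}. They proved that the spike of \eqref{eq:model} is stable in $\R_+\times\mathbb{T}^2$ for $\alpha\ge2$ and every mass, under perturbations that are small in a weighted $H^2$ norm. Their hypotheses force $w_0/W\to1$ at infinity. They therefore exclude the simplest experiment, in which cells are placed in a uniform signal $w_0\equiv b$.

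In bounded domains, local stability under a prescribed boundary signal is proved in~\cite{CLWY,CLS,HongWang,LiLi}. Convergence results for parabolic--elliptic simplifications with boundary supply are given in~\cite{FLM,YangAhn}. For constant motility, linear sensitivity and Neumann conditions, Shi, Wang and Yang~\cite{SWY} recently obtained global classical solutions for large data in every dimension; that problem has no signal supply and no spike. We know of no earlier theorem on the convergence of large solutions to a boundary spike on the half-line or the half-cylinder.

We prove such a theorem when the signal diffuses sufficiently fast. In dimensions one and two, the threshold does not depend on the size of the data once $b$ and $\lambda$ are given. In dimension one it does not depend on $\lambda$ either.

\subsection{Main difficulties and proof strategy}
In this outline we normalize $D=b=1$, so that the motility becomes $\gamma=\eps w^p$ with a small constant $\eps$. We write $\chi=(\alpha-1)p$ and $v=-\nabla\log w$.

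\medskip
\noindent\emph{1. Possible escape of mass to infinity.}
Cells far from the wall create their own signal gradient and follow it outward. The system has no comparison principle, and we know of no Lyapunov functional for large solutions. Our main observation is that $F=\log u-(\alpha-1)\log(1-\gamma)$ satisfies
\[
\gamma^{-1}F_t=\Delta F+\chi\big((1-p)|v|^2-u\big)+(\text{terms containing }\nabla F\text{ or }\eps).
\]
No second derivative of $w$ appears. Weighting the density by a function of the signal is a familiar device~\cite{FriedmanTello,Tao}. Here it exposes the term $-\chi u$, which acts like the absorption in the equation $\Delta u=u^2$ of Keller and Osserman~\cite{Keller,Osserman}.

\medskip
\noindent\emph{2. A signal gradient estimate with the sharp constant.}
For $p<1$ the absorption competes with $(1-p)|v|^2$. To cover every $p>0$ we need, in effect, $|v|^2\le\sup u$ with constant one, and this is false pointwise. For a frozen planar density $u\le1$ we prove instead the time-shifted inequality
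\[
(w^p|v|^2)(x,t)\le w^p(x,t+1/p).
\]
It is an estimate of Li--Yau type~\cite{LiYau}, which we derive by the extreme-ray method of Kor\'anyi--Taylor and Pinchover~\cite{KT,Pinchover}. A corrector of size $O(\eps)$ compensates for the time shift.

\medskip
\noindent\emph{3. Bounds that are uniform in time and scale.}
The first two steps show that an interior bound $u\le1$ improves itself to $u\le1-\mu$. This statement is scale invariant. Point selection, as in~\cite{PQS}, turns it into an integrable majorant for $u$ that does not depend on time. Near the wall we use conservation of mass instead.

\medskip
\noindent\emph{4. Identification of the limit.}
Every limit of time translates is an entire solution with $u\le Ax_1^{-2}$, where $A$ does not depend on the data. This is why the threshold for $\eps$ does not depend on the size of the data. We then study the mass distribution function, as in~\cite{JL,CLW}. At a weighted maximum of its deviation from the spike, the signal is nearly quasi-stationary and the chemotactic term has a favorable sign. This forces the deviation to vanish.

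\medskip
Section~\ref{sec:main} states the results, and Section~\ref{sec:reform} normalizes the problem. Section~\ref{sec:apriori} contains the pointwise estimates. Section~\ref{sec:entire} classifies entire solutions, and Section~\ref{sec:proof} completes the proof. Appendix~\ref{app:heat} proves two linear estimates, and Appendix~\ref{app:unique} proves uniqueness.

\medskip
\noindent\textbf{Notation.} We regard functions on $\Omega$ as periodic in $x'$ and write $P_0$ for the average in $x'$. Conditions involving $x'$ are void when $n=1$. We put $Q_L=[-L,L]^n$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $(n,p,\alpha)$. We use standard local linear parabolic theory~\cite{LSU,Lieberman}: Sobolev and Schauder estimates, Harnack's inequality, and the boundedness and H\"older estimates of De Giorgi, Nash and Moser. The latter extend to a flat no-flux boundary by even reflection.

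\section{Preliminaries and main theorem}\label{sec:main}
\subsection{The spiky steady state}
Set
\[
\chi=(\alpha-1)p,\qquad k=\frac2\chi,\qquad a=k(k+1),\qquad \ell=\frac{\lambda}{aD}.
\]
The spike of mass $\lambda$ is~\cite{CLW,CXX}
\begin{equation}\label{eq:spike}
U(x_1)=\frac{\lambda\ell}{(1+\ell x_1)^2},\qquad W(x_1)=\frac{b}{(1+\ell x_1)^{k}}.
\end{equation}

\subsection{Data and solutions}
We assume that $u_0$ is uniformly H\"older continuous and that, for some $\beta>1$,
\begin{equation}\label{eq:data}
\begin{gathered}
u_0\ge0,\qquad \sup_\Omega\,(1+x_1)^\beta u_0<\infty,\qquad \lambda=\int_\Omega u_0\dd x>0,\\
0<w_0\le b,\qquad w_0|_{x_1=0}=b,\qquad \nabla\log w_0\in L^\infty(\Omega).
\end{gathered}
\end{equation}
A \emph{solution} on $[0,T]$ is a pair $u\ge0$, $w>0$ that is bounded and continuous on $\overline\Omega\times[0,T]$, is smooth for $t>0$, and satisfies \eqref{eq:model}--\eqref{eq:ibc}. A \emph{global solution} is a solution on every $[0,T]$. An \emph{entire solution of mass $\lambda$} is a smooth bounded pair $u\ge0$, $w>0$ on $\overline\Omega\times\R$ that satisfies the equations and the boundary conditions, with $\int_\Omega u\dd x=\lambda$ at all times.

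\subsection{Main theorem}
\begin{Thm}\label{thm:main}
Let $n\ge1$, $p>0$, $\alpha>1$ and $\beta>1$. There is $\eps_*=\eps_*(n,p,\alpha,\beta)>0$ with the following property. Let the data satisfy \eqref{eq:data}, and assume that
\begin{equation}\label{eq:H1}
b^p\le\eps_*D.
\end{equation}
If $n\ge2$, assume also that
\begin{equation}\label{eq:H2}
\lambda\,\big(1+D^{-1}\|u_0\|_\infty+\|\nabla\log w_0\|_\infty^2\big)^{(n-2)/2}\le\eps_*D.
\end{equation}
Then \eqref{eq:model}--\eqref{eq:ibc} has a unique global solution. With $\beta'=\min\{2,(1+\beta)/2\}$, it satisfies
\begin{equation}\label{eq:main-bounds}
u\le C\big(\lambda^2D^{-1}+\|u_0\|_\infty+D\|\nabla\log w_0\|_\infty^2\big),\qquad
\sup_{x,t}\,(1+x_1)^{\beta'}u<\infty,
\end{equation}
and
\begin{equation}\label{eq:main-limit}
\lim_{t\to\infty}\big(\|u(\cdot,t)-U\|_{L^1(\Omega)}+\|u(\cdot,t)-U\|_{L^\infty(\Omega)}\big)=0.
\end{equation}
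Moreover, $(u,w)(\cdot,t)\to(U,W)$ with all derivatives on compact subsets of $\overline\Omega$. If $w_0\to0$ as $x_1\to\infty$, then $w(\cdot,t)\to W$ uniformly in $\Omega$.
\end{Thm}

\begin{Thm}\label{thm:liouville}
There is $\eps_0=\eps_0(n,p,\alpha)>0$ with the following property. Let $(u,w)$ be an entire solution of mass $\lambda>0$, and let $b^p\le\eps_0D$. If $n\ge2$, assume also that $\lambda(1+D^{-1}\sup u)^{(n-2)/2}\le\eps_0D$. Then $(u,w)\equiv(U,W)$.
\end{Thm}

\begin{Rem}
For $n=1$, and hence for planar data in any dimension, \eqref{eq:H1} is the only smallness condition. It compares the largest cell diffusivity with that of the signal. The mass is unrestricted, so the spike can be arbitrarily tall and narrow. For $n=2$, condition \eqref{eq:H2} reads $\lambda\le\eps_*D$. For $n\ge3$, any given data satisfy both conditions when $D$ is large.
\end{Rem}

\begin{Rem}
The thresholds come from compactness arguments and are not explicit. We do not know whether \eqref{eq:H1} or \eqref{eq:H2} can be removed. The local theorem of~\cite{CXX} needs neither, so it is not a special case of Theorem~\ref{thm:main}. Its conclusion $\|w/W-1\|_\infty\to0$ cannot hold for all data in \eqref{eq:data}, because $w(\cdot,t)$ is comparable to $w_0$ at each finite time (Lemma~\ref{lem:finite}).
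\end{Rem}

\section{Reformulation of the problem}\label{sec:reform}
\subsection{The normalized system}
We take $e_1+\ell x$, $D\ell^2t$, $u/(D\ell^2)$ and $w/b$ as new variables and keep the old names. The domain is now $\{x_1>1\}$, and the period in $x'$ is $\ell$. The system becomes
\begin{equation}\label{eq:sys}
\left\{
\begin{aligned}
u_t&=\nabla\cdot\big(\gamma(\nabla u+\chi uv)\big)=\Delta(\gamma u)-\alpha\nabla\cdot(u\nabla\gamma),\\
w_t&=\Delta w-uw,
\end{aligned}
\right.
\end{equation}
where
\[
\gamma=\eps w^p,\qquad v=-\nabla\log w,\qquad \eps=b^p/D.
\]
On the wall, $w=1$ and the cell flux vanishes. The initial mass is $\int_1^\infty P_0u_0\dd x_1=a$, and the spike is
\[
U=ax_1^{-2},\qquad W=x_1^{-k},\qquad V=-(\log W)'=k/x_1.
\]
The maximum principle gives $w\le1$, so $\gamma\le\eps$. We always assume $\eps\le1/2$. In the new variables put
\[
B_0=\max\{1,\|u_0\|_\infty,\|\nabla\log w_0\|_\infty^2\},\qquad
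\sigma=\begin{cases}0,&n=1,\\ \ell\max\{1,\ell\sqrt{B_0}\}^{n-2},&n\ge2.\end{cases}
\]
For an entire solution we use $B_0=\max\{1,\sup u\}$ instead. The period is at most $\sigma$ when $n\ge2$. The hypotheses of both theorems imply that $\eps$ and $\sigma$ are as small as we wish.

\subsection{Zooming and flatness}
For $B>0$, the \emph{zoom at level $B$} about $x^0$ is the pair
\[
B^{-1}u(x^0+B^{-1/2}x,\,B^{-1}t),\qquad w(x^0+B^{-1/2}x,\,B^{-1}t).
\]
It solves \eqref{eq:sys} with the same $\eps$, and its period is $\ell\sqrt B$. Suppose that $\int P_0u\dd x_1\le2a$, and that $B\le2KB_0$ for some $K\ge1$. Then the zoomed density has, in any unit cube, mass at most
\begin{equation}\label{eq:cube}
2aB^{-1/2}(1+\ell\sqrt B)^{n-1}\le C\big(B^{-1/2}+K^n\sigma\big).
\end{equation}

We call a density \emph{$r$-flat} if $n=1$, or if its period in $x'$ is at most $r$, or if its mass in every unit cube is at most $r$ at all times. If $n\ge2$ and $\ell\sqrt B>r$, then $B^{-1/2}<\sigma/r$. Hence \eqref{eq:cube} gives:
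\begin{equation}\label{eq:flat}
\text{if $\sigma$ is small in terms of $r$ and $K$, all zooms at levels $B\le2KB_0$ are $r$-flat.}
\end{equation}

\subsection{Basic properties of solutions}
\begin{Lem}\label{lem:finite}
Let $(u,w)$ be a solution on $[0,T]$ with $u\le B$ and $|\nabla\log w_0|^2\le B$. Then
\[
C^{-1}w_0\le w\le Cw_0,\qquad |v|\le C\sqrt B,
\]
where $C$ depends only on $n$ and an upper bound for $BT$. Moreover, $u$ is uniformly continuous and its mass is conserved.
\end{Lem}
\begin{proof}
After zooming we may take $B=1$. Fix $x^0$ and put $y=x-x^0$. Since $w=w_0$ on the wall, comparison gives
\[
e^{-\sqrt n-(1+n\pi^2/4)t}\prod_{i}\cos\frac{\pi y_i}2\le\frac{w(x,t)}{w_0(x^0)}\le\prod_i(2e^t\cosh y_i),
\]
where the lower bound is for $y\in Q_1$. Near $x^0$, the function $w/w_0(x^0)$ thus solves a heat equation with bounded source and Lipschitz initial data, and it is constant on the wall. Its gradient is therefore bounded, which gives the bound on $v$.

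Near $x^0$ and in the time variable $\gamma(x^0,0)t$, the density equation is uniformly parabolic with bounded coefficients. Since $\gamma\le1$, the H\"older estimate gives uniform continuity of $u$. Finally, for $\eta=\operatorname{sech}(\operatorname{dist}(x,\partial\Omega)/R)$ with $R\ge1$,
\[
\Big|\frac{\dd}{\dd t}\int u\eta\dd x\Big|=\Big|\int u(\gamma\Delta\eta+\alpha\nabla\gamma\cdot\nabla\eta)\dd x\Big|\le\frac {C'}R\int u\eta\dd x,
\]
with $C'$ independent of $R$. Letting $R\to\infty$ gives conservation of mass.
\end{proof}

For a bounded continuous function $q\ge0$ on $[1,\infty)$, let $w_q$ be the bounded solution of $w_q''=qw_q$ with $w_q(1)=1$. It is positive, convex and nonincreasing.

\begin{Lem}\label{lem:slab}
{\rm(a)} Let $g$ be bounded and continuous on $\{s_1\le x_1\le s_2\}\times\R$ and nonpositive on the two faces. If $g_t\le\Delta g$ wherever $g>0$, then $g\le0$.

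{\rm(b)} If an entire solution satisfies $0\le q_-(x_1)\le u\le q_+(x_1)$ with $q_\pm$ bounded and continuous, then $w_{q_+}\le w\le w_{q_-}$.
\end{Lem}
\begin{proof}
For (a), compare $g$ with $Ce^{-\omega^2(t-t_0)}\cos\omega(x_1-s_1)$, where $\omega=1/(s_2-s_1)$, and let $t_0\to-\infty$. For (b), apply (a) on wide slabs to $w-w_{q_-}-\eta x_1$ and to $w_{q_+}-w-\eta x_1$, and let $\eta\downarrow0$.
\end{proof}

\begin{Lem}\label{lem:compact}
Let $(u,w)$ be as in Lemma~\ref{lem:finite}, or let it be an entire solution with $u\le B$. Then
\begin{equation}\label{eq:wlower}
e^{-\sqrt B(x_1-1)}\le w\le1,\qquad|\nabla w|\le C\sqrt B.
\end{equation}
On each set $\{x_1\le R\}$, the pair $(u,w)$ is uniformly H\"older continuous, and all its derivatives are bounded away from the initial time. These last bounds may depend on $\eps$, $B$, $R$ and the H\"older norm of $u_0$, but not on $T$.
\end{Lem}
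\begin{proof}
The bounds on $w$ follow from comparison, or from Lemma~\ref{lem:slab}(b). The gradient bound follows from local estimates for the heat equation, together with Lemma~\ref{lem:finite} for $t\le1/B$. The density equation is then uniformly parabolic with bounded coefficients on $\{x_1\le R+1\}$. The H\"older estimate, followed by Schauder estimates for the two equations in turn, proves the rest.
\end{proof}

\section{A priori estimates}\label{sec:apriori}
Throughout this section,
\[
\mu=\tfrac1{10}\min\{p,1\},\qquad h=1+\tfrac1p.
\]

\subsection{The gradient of the signal}
The next two lemmas are linear. They are proved in Appendix~\ref{app:heat}.

\begin{Lem}\label{lem:crude}
Let $w>0$ solve $w_t=\Delta w-uw$ in $\mathcal C=\{|y-x|<\rho\}\times(t-\rho^2,t]$, where $0\le u\le\rho^{-2}$. Then
\[
(w^p|v|^2)(x,t)\le C\rho^{-2}\sup_{\mathcal C}w^p.
\]
\end{Lem}

\begin{Lem}\label{lem:LY}
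Let $q=q(x_1)$ be measurable with $0\le q\le1$. Let $w\ge0$ solve $w_t=\Delta w-qw$ in $\R^n\times(-\infty,h)$, with $w(0,0)>0$. Then
\[
(w^p|v|^2)(0,0)\le w^p(0,1/p).
\]
\end{Lem}

We transfer the second estimate to the coupled system.

\begin{Lem}\label{lem:sharp}
There is $r\in(0,1)$ with the following property. Let $\eps\le r$, and let $(u,w)$ solve \eqref{eq:sys} in $Q_{1/r}\times[-1/r,h]$. Assume that $0\le u\le1$, that $0<w\le1$, and that $u$ is $r$-flat. Then
\begin{equation}\label{eq:sharp}
\max_{Q_r}(w^p|v|^2)(\cdot,0)\le\min_{Q_r}w^p(\cdot,1/p)+\mu\min_{Q_r}w^p(\cdot,h).
\end{equation}
\end{Lem}
\begin{proof}
Suppose that \eqref{eq:sharp} fails for solutions $(u_j,w_j)$ with $r_j\to0$. Along a subsequence, $u_j$ converges weakly-$*$ on $\R^n\times(-\infty,h)$ to some $q$ with $0\le q\le1$. Lemma~\ref{lem:crude} gives $\gamma_j+|\nabla\gamma_j|\le Cr_j$ on compact sets, so the first equation of \eqref{eq:sys} yields $q_t=0$. If $n\ge2$, flatness shows that $q$ is independent of $x'$, possibly zero. Thus $q=q(x_1)$.

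Both sides of \eqref{eq:sharp} are homogeneous of degree $p$ in $w$. Put $\hat w_j=w_j/\min_{Q_{r_j}}w_j(\cdot,h)$. By Harnack's inequality, $\hat w_j$ is locally bounded in $\{t<h\}$, uniformly in $j$. A subsequence therefore converges locally uniformly, together with its spatial gradient, to a solution $\hat w\ge0$ of $\hat w_t=\Delta\hat w-q\hat w$.

If $\hat w(0,0)>0$, the failure of \eqref{eq:sharp} gives $(\hat w^{p-2}|\nabla\hat w|^2)(0,0)\ge\hat w^p(0,1/p)+\mu$. This contradicts Lemma~\ref{lem:LY}. If $\hat w(0,0)=0$, then $\hat w=0$ for $t\le0$ by Harnack's inequality. By Lemma~\ref{lem:crude}, the left side of \eqref{eq:sharp} for $\hat w_j$ then tends to zero. The right side is at least $\mu$, which is again a contradiction.
\end{proof}

We fix this $r$ for the rest of the paper.

\subsection{The absorption term}
\begin{Lem}\label{lem:f}
There is $m\ge1$ such that, for small $\eps$, the function $f=u^m(1-\gamma)^{-m(\alpha-1)}$ satisfies $u^m\le f\le2u^m$ and, wherever $u>0$,
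\begin{equation}\label{eq:f}
f_t\le\gamma\Delta f+m\chi\gamma\big((1-9\mu)|v|^2-u\big)f.
\end{equation}
\end{Lem}
\begin{proof}
By \eqref{eq:sys},
\[
u_t=\gamma\Delta u+(2-\alpha)\nabla\gamma\cdot\nabla u-(\alpha-1)u\Delta\gamma,\qquad
\gamma_t-\Delta\gamma=p\gamma\big((1-p)|v|^2-u\big).
\]
Substitute $u=e^F(1-\gamma)^{\alpha-1}$ in the first identity. The terms containing $\gamma_t$ and $\Delta\gamma$ contribute $(\alpha-1)(\gamma_t-\Delta\gamma)/(1-\gamma)$ to $F_t$. Since $\nabla\gamma=-p\gamma v$, we obtain
\begin{align*}
\frac{F_t}{\gamma}={}&\Delta F+|\nabla F|^2+\Big(\chi-p+\frac{2\chi\gamma}{1-\gamma}\Big)v\cdot\nabla F\\
&+\frac{\chi}{1-\gamma}\big((1-p)|v|^2-u\big)+\frac{\chi(\chi-p)\gamma}{(1-\gamma)^2}|v|^2.
\end{align*}
Now $1-p\le1-10\mu$ and $\gamma\le\eps$. For a suitable $m$ and small $\eps$, Young's inequality bounds the right side by
\[
\Delta F+m|\nabla F|^2+\chi\big((1-9\mu)|v|^2-u\big).
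\]
This is \eqref{eq:f} for $f=e^{mF}$.
\end{proof}

\subsection{Improvement of an interior bound}
\begin{Prop}\label{prop:improve}
There are constants $L\ge1$ and $c_*\in(0,1/2)$ such that the following holds for small $\eps$. Let $(u,w)$ be continuous on $Q_L\times[0,T]$ and solve \eqref{eq:sys} there for $t>0$. Assume that $0\le u\le1$, that $0<w\le1$, and that $u$ is $r$-flat. Suppose that one of the following conditions holds:
\begin{enumerate}
\item[(i)] $\displaystyle\max_{Q_L}u(\cdot,0)\,\exp\Big(\chi\int_0^{\min\{1,T\}}\max_{Q_{L-1}}\gamma|v|^2\dd t\Big)\le c_*$, the integral being finite;
\item[(ii)] $\displaystyle\int_0^T\underline\gamma\dd t\ge1/c_*$, where $\underline\gamma(t)=\min_{Q_L}\gamma(\cdot,t)$.
\end{enumerate}
Then $u(0,T)\le1-\mu$.
\end{Prop}
\begin{proof}
Put
\[
t_1=1+1/r,\qquad c_1=\mu m\chi,\qquad \theta_0=\tfrac12\big((1-\mu)^m-(1-2\mu)^m\big).
\]
Fix $R\ge1$ with $8n/R<3c_1(1-2\mu)^m$. Then fix $L\ge R+1/r+4$ with $2nt_1(L-1-R)^{-2}\le\theta_0/2$. Lemma~\ref{lem:crude} gives
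\begin{equation}\label{eq:crude-use}
\gamma|v|^2\le C\eps/\min\{t,1\}\qquad\text{in }Q_{L-1}\times(0,T].
\end{equation}
In Steps 1 and 2 we assume $T>t_1$.

\emph{Step 1: the corrector.} For $j\in r\mathbb Z^n\cap Q_{R+1}$ and $t\in[t_1,T]$, let
\[
E_j(t)=(1-9\mu)\max_{j+Q_r}\gamma|v|^2-(1-8\mu)\min_{j+Q_r}\gamma.
\]
If $t_1\le s\le t-h$, integration of \eqref{eq:sharp} in time gives
\[
\int_s^{t-h}\max_{j+Q_r}\gamma|v|^2\dd\tau\le(1+\mu)\int_s^t\min_{j+Q_r}\gamma\dd\tau.
\]
We have $(1-9\mu)(1+\mu)\le1-8\mu$, and \eqref{eq:crude-use} controls any time interval of length at most $h$. Hence $\int_s^tE_j\le C\eps$ whenever $t_1\le s\le t\le T$. Define
\[
\Psi_j(t)=\max_{t_1\le s\le t}\int_s^tE_j\dd\tau.
\]
Then $0\le\Psi_j\le C\eps$, and $\Psi_j(t)-\int_{t_1}^tE_j$ is nondecreasing in $t$. Let $\{\eta_j\}$ be a fixed smooth partition of unity on $Q_R$ with $\eta_j$ supported in $j+Q_r$, and set $\Psi=m\chi\sum_j\eta_j\Psi_j$. On $Q_R\times(t_1,T]$,
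\begin{equation}\label{eq:Psi}
\Psi\ge0,\qquad \Psi+|\nabla\Psi|+|\Delta\Psi|\le C\eps,\qquad
\Psi_t\ge m\chi\gamma\big((1-9\mu)|v|^2-(1-8\mu)\big).
\end{equation}
Here $\Psi_t$ is the lower left Dini derivative.

\emph{Step 2: the barrier.} Let $g=fe^{-\Psi}\le2$, and let $g_t$ be its upper left Dini derivative. Where $u\ge1-3\mu$, inequalities \eqref{eq:f} and \eqref{eq:Psi} give, for small $\eps$,
\begin{equation}\label{eq:g}
\begin{aligned}
g_t&\le\gamma\big(\Delta g+2\nabla\Psi\cdot\nabla g+(\Delta\Psi+|\nabla\Psi|^2-5c_1)g\big)\\
&\le\gamma\big(\Delta g+|\nabla g|-4c_1g\big).
\end{aligned}
\end{equation}
Put $S=\max_{Q_R}f(\cdot,t_1)$ and
\[
\bar g=(1-2\mu)^m+\frac{2|x|^2}{R^2}+S\exp\Big(-c_1\int_{t_1}^t\underline\gamma\dd\tau\Big).
\]
Then $g<\bar g$ on the parabolic boundary of $Q_R\times[t_1,T]$. Suppose that there is a first point of contact. At this point $f\ge(1-2\mu)^m$, so $u\ge1-3\mu$ for small $\eps$. Also,
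\[
g_t\ge\bar g_t\ge-c_1\gamma g,\qquad \Delta g+|\nabla g|\le\Delta\bar g+|\nabla\bar g|\le8n/R.
\]
Then \eqref{eq:g} gives $3c_1g\le8n/R$, contrary to the choice of $R$. Thus $g<\bar g$, and
\[
u(0,T)^m\le e^{C\eps}\Big[(1-2\mu)^m+S\exp\Big(-c_1\int_{t_1}^T\underline\gamma\dd\tau\Big)\Big].
\]
For small $\eps$ it suffices to bound the last term in the bracket by $\theta_0$. Since $S\le2$ and $\underline\gamma\le1$, condition (ii) with small $c_*$ implies both $T>t_1$ and this bound.

\emph{Step 3: the initial layer.} Assume (i), and put $T_1=\min\{t_1,T\}$. We show that $f\le\theta_0$ on $Q_R\times[0,T_1]$. This proves the proposition directly if $T\le t_1$, and through Step 2 otherwise.

Let $E(t)=m\chi\max_{Q_{L-1}}\gamma|v|^2$. On $Q_{L-1}\times(0,T_1]$ we have $f_t\le\gamma\Delta f+Ef$ where $f>0$, and $tE\le C\eps$ by \eqref{eq:crude-use}. For $S_0>\max_{Q_L}f(\cdot,0)$, put
\[
\bar f=S_0\exp\Big(\int_0^tE\dd\tau\Big)+t\Theta,\qquad
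\Theta(x)=\sum_{i=1}^n\sum_\pm(L-1\pm x_i)^{-2}.
\]
Then $f<\bar f$ for small $t$, and $\bar f$ blows up on $\partial Q_{L-1}$ for $t>0$. At a first point of contact we would have $t\Theta\le2$. Since $\Delta\Theta\le6\Theta^2$, at that point
\[
\bar f_t-\gamma\Delta\bar f-E\bar f\ge\Theta(1-12\eps-tE)>0,
\]
which is impossible. Let $S_0$ decrease to $\max_{Q_L}f(\cdot,0)$. By (i) and \eqref{eq:crude-use}, we get $f\le Cc_*^m+\theta_0/2$ on $Q_R\times[0,T_1]$. This is at most $\theta_0$ when $c_*$ is small.
\end{proof}

\begin{Rem}
The degeneracy of the motility is essential here. For $p=0$, the solution $(u,w)=(1,e^{-t})$ satisfies (ii) for large $T$ but not the conclusion.
\end{Rem}

\subsection{The wall and the uniform bound}
\begin{Lem}\label{lem:wall}
Consider a zoom of a solution. Suppose that it satisfies $u\le1$ on $[0,T]$ and $|\nabla\log w_0|\le1$, and that every unit cube carries mass at most $\varrho$ at all times. Then, within distance $L$ of the wall,
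\[
u\le C\big(\varrho^{1/2}+\|u_0\|_\infty\big).
\]
For a zoom of an entire solution the same holds with the initial data omitted.
\end{Lem}
\begin{proof}
By \eqref{eq:wlower}, $c\le w\le1$ and $|v|\le C$ within distance $L+2$ of the wall. In the time $\tau=\eps t$, the equation $u_\tau=\nabla\cdot(w^p(\nabla u+\chi uv))$ is therefore uniformly parabolic there, with coefficient bounds independent of $\eps$. The local boundedness estimate controls $u$ at a point by $C$ times the sum of $\|u_0\|_\infty$ and the $L^2$ norm of $u$ on a backward unit cylinder, truncated at $\tau=0$. Since $u\le1$, this norm is at most $C\varrho^{1/2}$.
\end{proof}

\begin{Prop}\label{prop:sup}
There is $K=K(n,p,\alpha)>1$ such that, for small $\eps$ and $\sigma$, every solution satisfies $u\le KB_0$.
\end{Prop}
\begin{proof}
Suppose not. By Lemma~\ref{lem:finite}, there is a first time at which $\|u\|_\infty=KB_0$. Zoom at level $KB_0$, and let $T$ be the corresponding time. Then $u\le1$ on $[0,T]$, $u_0\le1/K$, and $|v|\le C$ for $t\le\min\{1,T\}$. For large $K$, condition (i) therefore holds about every point at distance more than $L$ from the wall. By \eqref{eq:flat} and Proposition~\ref{prop:improve}, $u(\cdot,T)\le1-\mu$ at these points. At the remaining points, Lemma~\ref{lem:wall} and \eqref{eq:cube} give
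\[
u\le C(K^{-1/2}+K^n\sigma)^{1/2}+C/K\le1/2,
\]
if we first choose $K$ large and then $\sigma$ small. This contradicts $\|u(\cdot,T)\|_\infty=1$.
\end{proof}

\subsection{Decay at spatial infinity}
\begin{Prop}\label{prop:tail}
Let $\sigma$ be small, and let $\eps$ be small in terms of $(n,p,\alpha,\beta)$. Then every global solution satisfies $\sup_{x,t}x_1^{\beta'}u<\infty$.
\end{Prop}
\begin{proof}
Fix $T>0$ and $X>1$. Put
\[
N(s)=\sup\{u(x,t):x_1=s,\ 0\le t\le T\},\qquad \rho(s)=\tfrac12(X-1)-|s-X|.
\]
Let $s_*$ maximize $\rho^2N$ on the interval $J=\{\rho\ge0\}$. If the maximum is at most $(4L/\mu)^2$, then
\begin{equation}\label{eq:KO}
N(X)\le C(X-1)^{-2}.
\end{equation}
Otherwise let $B=(1-\mu/4)^{-2}N(s_*)$. Then
\[
N(X)\le N(s_*)\le B\le2KB_0,\qquad L/\sqrt B\le\mu\rho(s_*)/4.
\]
On $|x_1-s_*|\le L/\sqrt B$ we have $\rho\ge(1-\mu/4)\rho(s_*)$, and so $u\le B$ there. Since $(1-\mu/4)^2>1-\mu$, there is a point $(x^*,t^*)$ with $x_1^*=s_*$ and $u(x^*,t^*)>(1-\mu)B$. The zoom at level $B$ about $x^*$ thus violates the conclusion of Proposition~\ref{prop:improve}. Hence condition (i) fails for it.

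The integral in (i) is invariant under zooming, and we estimate it in the unzoomed variables. For $t\le(2KB_0)^{-1}$, Lemma~\ref{lem:finite} gives $|v|^2\le CB_0$. For $(2KB_0)^{-1}\le t\le B^{-1}$, estimate \eqref{eq:crude-use} gives $\gamma|v|^2\le C\eps/t$. The failure of (i) therefore implies
\[
c_*B\le C(2KB_0/B)^{C\eps}\sup_{x_1\in J}u_0.
\]
Since $J\subset[X/2,\infty)$, it follows that $N(X)\le B\le C'X^{-\beta/(1+C\eps)}$. The constant $C'$ depends on the data, but not on $X$ or $T$. For small $\eps$ we have $\beta/(1+C\eps)\ge\beta'$. Together with \eqref{eq:KO} and Proposition~\ref{prop:sup}, this proves the claim.
\end{proof}

\begin{Prop}\label{prop:universal}
There is $A=A(n,p,\alpha)\ge a$ such that, for small $\eps$ and $\sigma$, every normalized entire solution satisfies $u\le Ax_1^{-2}$.
\end{Prop}
\begin{proof}
By \eqref{eq:wlower}, $\gamma$ has a positive lower bound on each bounded slab, uniformly in time. Condition (ii) of Proposition~\ref{prop:improve} thus holds whenever the origin of time is placed far enough in the past.

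Repeat the point selection in the previous proof, with the supremum in $N$ taken over all $t\in\R$. This $N$ is continuous by Lemma~\ref{lem:compact}. The second alternative is now impossible, so $u\le C(x_1-1)^{-2}$.

Next, zoom at level $B=\sup u\le B_0$. The zoomed density is at most $1-\mu$ at distance more than $L$ from the wall, so its supremum near the wall is $1$. Lemma~\ref{lem:wall} and \eqref{eq:cube} give $1\le C(B^{-1/2}+\sigma)$. Hence $B\le C$ for small $\sigma$. The two bounds together prove the proposition.
\end{proof}

\section{Classification of entire solutions}\label{sec:entire}
\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
Let $(u,w)$ be a normalized entire solution with $\eps$ and $\sigma$ small. Put
\[
\phi=u-U,\qquad \zeta=\log\frac Ww,\qquad
\Phi(x_1,t)=\int_{x_1}^\infty P_0\phi\dd y_1=-\int_1^{x_1}P_0\phi\dd y_1.
\]
By Proposition~\ref{prop:universal}, $|\phi|\le Ax_1^{-2}$ and $|\Phi|\le A/x_1$. Define
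\[
\delta=\sup x_1^{3/2}|\phi|,\qquad \delta_0=\sup x_1^{1/2}|\Phi|,
\]
with suprema over all space and time. If $\delta=0$, then $u=U$, and $w=W$ by Lemma~\ref{lem:slab}(b). If the theorem is false, there is therefore a sequence of entire solutions with $\delta>0$ and $\eps+\sigma\to0$. We omit the index of this sequence. All constants below are uniform along it, and $o(\cdot)$ refers to it.

\emph{Step 1: comparison for the signal.} Let $q_\pm=\max\{U\pm\delta x_1^{-3/2},0\}$. For continuous $q$ with $q_-\le q\le q_+$, put $v_q=-w_q'/w_q$. Integrating $(Ww_q'-W'w_q)'=(q-U)Ww_q$ gives
\begin{equation}\label{eq:wronski}
(v_q-V)(x_1)=\int_{x_1}^\infty(q-U)(y)\,\frac{(Ww_q)(y)}{(Ww_q)(x_1)}\dd y.
\end{equation}
The quotient decreases from $1$ to $0$. Hence $|v_q-V|\le2\delta x_1^{-1/2}$. After one more integration, Lemma~\ref{lem:slab}(b) and elliptic comparison yield
\begin{equation}\label{eq:sandwich}
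w_{q_+}\le w,\ w_q\le w_{q_-},\qquad
\Big|\log\frac{w_q}W\Big|,\ |\zeta|\le4\delta(\sqrt{x_1}-1).
\end{equation}
The first part means that both $w$ and $w_q$ lie between $w_{q_+}$ and $w_{q_-}$.

\emph{Step 2: estimates at a given scale.} For $R\ge1$, the \emph{solution at scale $R$} is
\[
R^2u(Rx,R^2t),\qquad R^kw(Rx,R^2t).
\]
We scale $q$ like $u$ and $w_q$ like $w$, and keep all the names. This scaling leaves $U$ and $W$ unchanged and moves the wall to $x_1=1/R$. It replaces $\eps$ by $\eps_R=\eps R^{-kp}\le\eps$, and the period remains at most $\sigma$. With $d=\delta\sqrt R$ and $d_0=\delta_0\sqrt R$, we have
\[
|\phi|\le dx_1^{-3/2},\qquad|\Phi|\le d_0x_1^{-1/2},\qquad|\zeta|\le4d(\sqrt{x_1}-R^{-1/2}).
\]
Since $\chi V=2/x_1$, the functions $\psi=w-W$ and $\phi$ satisfy
\begin{align}
\psi_t&=\Delta\psi-U\psi-\phi w,\label{eq:psi}\\
\phi_t&=\eps_R\nabla\cdot(w^p\mathcal F),\qquad \mathcal F=\nabla\phi+\frac2{x_1}\phi e_1+\chi u\nabla\zeta.\label{eq:phi}
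\end{align}
On the wall, $\psi=0$ and $\mathcal F_1=0$.

Let $M\ge2$ and suppose that $d\le M$. Consider the slab $\max\{R^{-1},M^{-1}\}\le x_1\le M$ for all times. On any fixed enlargement of it, $w$ lies between positive constants and $|\psi|+|\phi|\le C_Md$. Sobolev estimates for \eqref{eq:psi} bound the spatial $C^{1/2}$ norms of $\nabla\psi$ and $\nabla\zeta$ by $C_Md$. In the time $\eps_Rt$, equation \eqref{eq:phi} is uniformly parabolic, and its source is the divergence of a field bounded by $C_Md$. The H\"older estimate gives, on the slab and for some $\theta=\theta(M)>0$,
\begin{equation}\label{eq:holder}
|\phi(x,t)-\phi(y,s)|\le C_Md\big(|x-y|+|\eps(t-s)|^{1/2}\big)^\theta.
\end{equation}
The coefficient $w^p$ and the field $w^p(\mathcal F-\nabla\phi)/d$ are now H\"older continuous in space, uniformly in time. The interior Schauder estimate for equations in divergence form requires no regularity in time~\cite{DongZhang}. It gives
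\begin{equation}\label{eq:flux}
|\mathcal F|\le C_Md
\end{equation}
at the points of the slab whose distance from the wall is at least $1/M$.

\emph{Step 3: $\delta_0\ge c\delta$.} Choose a point where $x_1^{3/2}|\phi|\ge\delta/2$, and pass to the scale $R=x_1$. Then $d\le2A$, and $|\phi|\ge d/2$ at some point of $\{x_1=1\}$. By \eqref{eq:holder} and the smallness of the period, at the same time $\phi$ has one sign and modulus at least $d/4$ on a slab $1\le x_1\le1+c$. So $\Phi$ changes by at least $cd/4$ across this slab. This gives $2d_0\ge cd/4$, as claimed.

Since $|\Phi|\le A/x_1$, a maximizing sequence for $\delta_0$ has bounded $x_1$. For each member of our sequence, we translate in time and pass to a limit, using Lemma~\ref{lem:compact}. We keep the numbers $\delta$ and $\delta_0$, and all the inequalities above persist. We may thus assume that $\delta_0$ is attained at a point $(R,0)$. Then
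\[
c\delta\sqrt R\le R|\Phi(R,0)|\le A,\qquad c\delta R^{-1/2}\le|\Phi(R,0)|\le\delta(R-1).
\]
From now on we work at this scale $R$. We have
\begin{equation}\label{eq:contact}
d\le C,\qquad R^{-1}\le1-c,\qquad|\Phi|\le d_0x_1^{-1/2},\qquad|\Phi(1,0)|=d_0\ge cd.
\end{equation}

\emph{Step 4: the signal is quasi-stationary.} Let $q=P_0u(\cdot,0)$. We claim that
\begin{equation}\label{eq:quasi}
|w-w_q|+|\nabla(w-w_q)|=o(d)\qquad\text{on }\{x_1=1,\ t=0\}.
\end{equation}
The function $g=(w-w_q)/d$ satisfies
\[
g_t=\Delta g-qg-\frac{u-q}d\,w.
\]
By \eqref{eq:holder} and $\eps+\sigma\to0$, the last term tends to zero locally uniformly. By \eqref{eq:sandwich}, the monotonicity of $w_{q_-}$ and $d\le C$,
\begin{equation}\label{eq:gbound}
|g|\le8(\sqrt{x_1}-R^{-1/2})\,w_{q_-}(x_1)\le C(\sqrt{x_1}-R^{-1/2})\,w_q(\min\{x_1,1\}).
\end{equation}
From any subsequence we can extract another along which $1/R\to s_0\in[0,1)$, and $q$, $w_q$, $g$ and $\nabla g$ converge locally uniformly in $\{x_1>s_0\}\times\R$. Denote the limits of the first three by $\bar q$, $\bar w$ and $\bar g$. Then
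\[
\bar q\ge0,\qquad\bar w>0,\qquad\bar w''=\bar q\bar w,\qquad\bar g_t=\Delta\bar g-\bar q\bar g.
\]
For $\eta>0$, the functions $\pm\bar g-\eta(\bar w+x_1)$ are subcaloric where they are positive. By \eqref{eq:gbound}, they are negative for $x_1$ near $s_0$ and for large $x_1$, uniformly in $x'$ and $t$. They are bounded in between. Lemma~\ref{lem:slab}(a) shows that they are nonpositive. Letting $\eta\downarrow0$ gives $\bar g=0$, which proves \eqref{eq:quasi}.

\emph{Step 5: the contradiction.} Suppose that $\Phi(1,0)=d_0$; for the opposite sign all the inequalities below are reversed. By \eqref{eq:contact}, at $(1,0)$ we have
\[
\Phi_t=0,\qquad\Phi_{x_1}=-\tfrac12d_0,\qquad\Phi_{x_1x_1}\le\tfrac34d_0.
\]
Integrating \eqref{eq:phi} from the wall gives $\Phi_t=-\eps_RP_0(w^p\mathcal F_1)$. Hence $P_0(w^p\mathcal F_1)=0$ at $(1,0)$. There $w^p=w_q^p(1)(1+o(1))$ and $\zeta_{x_1}=v_q-V+o(d)$ by \eqref{eq:quasi}, while $|\mathcal F|\le Cd$ by \eqref{eq:flux}. Thus $P_0\mathcal F_1=o(d)$, which means that
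\begin{equation}\label{eq:final}
\chi q\,(v_q-V)(1)=\Phi_{x_1x_1}+2\Phi_{x_1}+o(d)\le-\tfrac14d_0+o(d).
\end{equation}
On the other hand, let $\omega=Ww_q/(Ww_q)(1)$. Since $q-U=-\Phi_{x_1}(\cdot,0)$, integration by parts in \eqref{eq:wronski} gives
\[
(v_q-V)(1)=\int_1^\infty\big(\Phi(1,0)-\Phi(y,0)\big)\big(-\omega'(y)\big)\dd y\ge0.
\]
As $q\ge0$ and $d_0\ge cd>0$, this contradicts \eqref{eq:final}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
We work in the normalized variables, with $\eps$ and $\sigma$ small.

\subsection{Local existence and continuation}
For large $N$, consider \eqref{eq:sys} on $\{1<x_1<N\}$, with homogeneous Neumann conditions for both unknowns at $x_1=N$. Keep $w_0$. Replace $u_0$ by a mollification at scale $1/N$ of its even extension across the wall. This does not increase its mass, its supremum or its H\"older norm. The system is triangular, and it is parabolic while $w>0$. Amann's theory~\cite[Section~14]{Amann} gives a local classical solution. This solution continues as long as it stays bounded in $C^1$ and $w$ stays away from zero. The maximum principle gives $u\ge0$ and $0<w\le1$.

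Even reflection in $x_1=N$ produces a solution between two walls, with mass at most $2a$. The comparison functions in Lemmas~\ref{lem:finite} and \ref{lem:compact} apply to it, and the other estimates behind Proposition~\ref{prop:sup} are local. That proposition therefore holds for large $N$ with the same proof, distances being measured to the nearer wall. Hence $u\le KB_0$, and Lemma~\ref{lem:compact} shows that the truncated solution is global. It also provides local bounds independent of $N$.

A subsequence converges as $N\to\infty$, locally uniformly for $t\ge0$ and smoothly for $t>0$. The limit is a global solution with $u\le KB_0$. It is unique by Lemma~\ref{lem:unique}. In the original variables, Propositions~\ref{prop:sup} and \ref{prop:tail} give \eqref{eq:main-bounds}.

\subsection{Convergence to the spike}
Let $t_j\to\infty$. By Lemma~\ref{lem:compact}, a subsequence of $(u,w)(\cdot,t_j+\cdot)$ converges with all derivatives on compact subsets of $\overline\Omega\times\R$. The majorant in Proposition~\ref{prop:tail} is integrable, so the limit has mass $a$. It is thus an entire solution with $u\le KB_0$. After decreasing $\eps_*$, Theorem~\ref{thm:liouville} applies to it and shows that it equals $(U,W)$.

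The sequence $t_j$ was arbitrary. Hence $(u,w)(\cdot,t)\to(U,W)$ with all derivatives on compact sets. Proposition~\ref{prop:tail} upgrades this to \eqref{eq:main-limit}.

Finally, suppose that $w_0\to0$ at infinity, and let $\eta>0$. Choose $X$ with $W(X)<\eta$. Then choose $t_0$ such that $w\le\eta$ on $\{x_1=X\}$ for $t\ge t_0$. On $\{x_1>X,\ t>t_0\}$, the function $(w-\eta)_+$ is bounded and subcaloric, with zero boundary values. At time $t_0$ it has bounded support, by Lemma~\ref{lem:finite}. It therefore tends to zero uniformly. Hence $\limsup_{t\to\infty}\|w(\cdot,t)-W\|_\infty\le\eta$. This proves Theorem~\ref{thm:main}.\qed

\appendix
\section{The heat equation with a bounded potential}\label{app:heat}
\begin{proof}[Proof of Lemma~\ref{lem:crude}]
By scaling and a slight shrinking of the cylinder, we may assume that $(x,t)=(0,0)$, $\rho=1$, $\sup_{\mathcal C}w=1$, and that $w$ is continuous on $\overline{\mathcal C}$. Write $\mathcal C_s$ for the backward cylinder of radius $s$. Let $H$ be caloric in $\mathcal C$ and equal to $w$ on the parabolic boundary. Then $e^{-1}H\le w\le H\le1$.

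The estimates of Souplet--Zhang~\cite[Theorem~1.1]{SZ} and Li--Yau~\cite{LiYau} give, respectively,
\[
|\nabla\log H|\le C(1-\log H),\qquad(\log H)_t\ge-C\qquad\text{in }\mathcal C_{1/2}.
\]
Thus $\Lambda=1-\log H\ge1$ satisfies $|\nabla\log\Lambda|\le C$ and $(\log\Lambda)_t\le C$. For $s\le1/2$ it follows that $\Lambda\ge\vartheta\Lambda(0,0)$ in $\mathcal C_s$, where $\vartheta=e^{-2Cs}$. Hence $w\le Cw(0,0)^\vartheta$ in $\mathcal C_s$.

Fix $s$ so small that $2\vartheta\ge2-p$. The interior gradient estimate in $\mathcal C_s$ gives $|\nabla w(0,0)|\le Cw(0,0)^\vartheta$. Therefore $w^{p-2}|\nabla w|^2\le C$ at $(0,0)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:LY}]
The reduction to separated solutions follows~\cite{KT,Pinchover}. Choose $t_j\uparrow h$ and $c_j>0$ such that $\mathcal L(w)\le1$, where $\mathcal L(z)=\sum_jc_jz(0,t_j)$. Let $\mathcal K$ be the set of nonnegative solutions $z$ in $\R^n\times(-\infty,h)$ with $\mathcal L(z)\le1$. By Harnack's inequality, interior estimates and Fatou's lemma, this convex set is compact for locally uniform convergence. On $\mathcal K$, such convergence implies that of $\nabla z$. It also implies that of $z_t$, because difference quotients in time solve the same equation.

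We claim that every $z\in\mathcal K$ satisfies
\begin{equation}\label{eq:convex}
2\xi\cdot\nabla z\le z_t+(1+|\xi|^2)z\quad(\xi\in\R^n),\qquad t\mapsto z(x,t)\text{ is log-convex}.
\end{equation}
These conditions define a closed convex set containing $0$. By the Krein--Milman theorem, it suffices to check them for a nonzero extreme point $z$.

The functional $\mathcal L$ is additive, and it is positive on nonzero nonnegative solutions. Hence $\mathcal L(z)=1$, and every nonnegative solution bounded by a multiple of $z$ is a multiple of $z$. For $y\perp e_1$ and $s>0$, the translate $z(x+y,t-s)$ is such a solution, by Harnack's inequality. It therefore equals $c(y,s)z(x,t)$. The factor $c$ is continuous and multiplicative, and it tends to $1$ at the origin. So it is an exponential, and
\[
z=e^{\kappa t+\nu\cdot x'}\varphi(x_1),\qquad\varphi''=(q+\kappa-|\nu|^2)\varphi
\]
for some $\kappa\in\R$ and $\nu\in\R^{n-1}$. Uniqueness for this ordinary differential equation gives $\varphi>0$.

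The function $G=\varphi'/\varphi$ satisfies $G'\le1+\kappa-|\nu|^2-G^2$ on $\R$. If the right side were negative at some point, $G$ would blow up at a finite distance. It would do so to the right if $G\le0$ at that point, and to the left otherwise. Hence $G^2+|\nu|^2\le1+\kappa$, that is, $|\nabla\log z|^2\le1+(\log z)_t$. Since $\log z$ is affine in $t$, \eqref{eq:convex} follows.

Now apply \eqref{eq:convex} to $w$ at $(0,0)$, with $\xi=\nabla w/w$. This gives
\[
|v|^2\le1+\frac{w_t}w\le e^{w_t/w}\le\Big(\frac{w(0,1/p)}{w(0,0)}\Big)^p,
\]
where the last inequality comes from log-convexity.
\end{proof}

\section{Uniqueness}\label{app:unique}
\begin{Lem}\label{lem:unique}
Data satisfying \eqref{eq:data} have at most one solution on $[0,T]$.
\end{Lem}
\begin{proof}
Let $(u,w)$ and $(\bar u,\bar w)$ be two solutions; constants may depend on both. Put $\phi=u-\bar u$ and $\zeta=\log(\bar w/w)$. By Lemma~\ref{lem:finite}, $\zeta$, $v$ and $\bar v$ are bounded. We have
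\begin{align*}
\zeta_t&=\Delta\zeta-(v+\bar v)\cdot\nabla\zeta+\phi,\\
\phi_t&=\nabla\cdot\Big(\gamma\big[\nabla\phi+\chi\phi v+\chi\bar u\nabla\zeta+(1-e^{p\zeta})(\nabla\bar u+\chi\bar u\bar v)\big]\Big).
\end{align*}
Both functions vanish initially. On the wall, $\zeta$ and the flux of $\phi$ vanish.

Write $\langle g\rangle=\int_0^t\int_\Omega g\,e^{-x_1}\dd x\dd\tau$. Local energy and Sobolev estimates show that the integrals below are finite. Testing the first equation with $\zeta e^{-x_1}$ and $\zeta_te^{-x_1}$ gives
\[
\langle\zeta^2+|\nabla\zeta|^2+\zeta_t^2\rangle\le C\langle\phi^2\rangle.
\]
The motilities $\gamma$ and $\bar\gamma=\gamma e^{p\zeta}$ are comparable. Testing the equation for $\bar u$ with $\bar u\zeta^2e^{-x_1}$ therefore gives
\[
\langle\gamma\zeta^2|\nabla\bar u|^2\rangle\le C\langle\zeta^2+|\nabla\zeta|^2+\zeta_t^2\rangle\le C\langle\phi^2\rangle.
\]
Finally, testing the second equation with $\phi e^{-x_1}$ yields
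\[
\int_\Omega\phi^2(x,t)e^{-x_1}\dd x\le C\langle\phi^2+\zeta^2+|\nabla\zeta|^2+\gamma\zeta^2|\nabla\bar u|^2\rangle\le C\langle\phi^2\rangle.
\]
Gronwall's lemma gives $\phi=0$, and then $\zeta=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Amann} H. Amann, Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems, in: \emph{Function Spaces, Differential Operators and Nonlinear Analysis}, Teubner, 1993, 9--126.
\bibitem{CLW} J. A. Carrillo, J. Li and Z.-A. Wang, Boundary spike-layer solutions of the singular Keller--Segel system: existence and stability, \emph{Proc. London Math. Soc.} 122 (2021), 42--68.
\bibitem{CLWY} J. A. Carrillo, J. Li, Z.-A. Wang and W. Yang, Boundary spike-layer solutions of the singular Keller--Segel system: existence, profiles and stability, arXiv:2410.09572.
\bibitem{CXX} L. Chang, S. Xu and Y. Xu, Nonlinear stability of spiky patterns for a three-dimensional chemotaxis--consumption model with signal-dependent motilities, arXiv:2611.22803.
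\bibitem{CLS} X. Cheng, X. Lai and X. Song, Nonlinear stability of nonconstant steady states in chemotaxis--consumption systems with general motility, arXiv:2609.34202.
\bibitem{DongZhang} H. Dong and H. Zhang, Schauder estimates for higher-order parabolic systems with time irregular coefficients, \emph{Calc. Var. Partial Differential Equations} 54 (2015), 47--74.
\bibitem{FriedmanTello} A. Friedman and J. I. Tello, Stability of solutions of chemotaxis equations in reinforced random walks, \emph{J. Math. Anal. Appl.} 272 (2002), 138--163.
\bibitem{FLM} M. Fuest, J. Lankeit and M. Mizukami, Long-term behaviour in a parabolic--elliptic chemotaxis--consumption model, \emph{J. Differential Equations} 271 (2021), 254--279.
\bibitem{HongWang} G. Hong and Z.-A. Wang, Asymptotic stability of exogenous chemotaxis systems with physical boundary conditions, \emph{Quart. Appl. Math.} 79 (2021).
\bibitem{JL} W. J\"ager and S. Luckhaus, On explosions of solutions to a system of partial differential equations modelling chemotaxis, \emph{Trans. Amer. Math. Soc.} 329 (1992), 819--824.
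\bibitem{Keller} J. B. Keller, On solutions of $\Delta u=f(u)$, \emph{Comm. Pure Appl. Math.} 10 (1957), 503--510.
\bibitem{KT} A. Kor\'anyi and J. C. Taylor, Minimal solutions of the heat equation and uniqueness of the positive Cauchy problem on homogeneous spaces, \emph{Proc. Amer. Math. Soc.} 94 (1985), 273--278.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{LiYau} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} 156 (1986), 153--201.
\bibitem{LiLi} X. Li and J. Li, Stability of stationary solutions to a multidimensional parabolic--parabolic chemotaxis--consumption model, \emph{Math. Models Methods Appl. Sci.} 33 (2023).
\bibitem{Lieberman} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.
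\bibitem{Osserman} R. Osserman, On the inequality $\Delta u\ge f(u)$, \emph{Pacific J. Math.} 7 (1957), 1641--1647.
\bibitem{Pinchover} Y. Pinchover, Representation theorems for positive solutions of parabolic equations, \emph{Proc. Amer. Math. Soc.} 104 (1988), 507--515.
\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, \emph{Duke Math. J.} 139 (2007), 555--579.
\bibitem{SWY} F. Shi, W. Wang and G. Yang, Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension, arXiv:2612.03707.
\bibitem{SZ} Ph. Souplet and Q. S. Zhang, Sharp gradient estimate and Yau's Liouville theorem for the heat equation on noncompact manifolds, \emph{Bull. London Math. Soc.} 38 (2006), 1045--1053.
\bibitem{Tao} Y. Tao, Boundedness in a chemotaxis model with oxygen consumption by bacteria, \emph{J. Math. Anal. Appl.} 381 (2011), 521--529.
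\bibitem{Tuval} I. Tuval, L. Cisneros, C. Dombrowski, C. W. Wolgemuth, J. O. Kessler and R. E. Goldstein, Bacterial swimming and oxygen transport near contact lines, \emph{Proc. Natl. Acad. Sci. USA} 102 (2005), 2277--2282.
\bibitem{YangAhn} S.-O. Yang and J. Ahn, Long time asymptotics of small mass solutions for a chemotaxis-consumption system involving prescribed signal concentrations on the boundary, \emph{Nonlinear Anal. Real World Appl.} (2024).
\end{thebibliography}

\end{document}
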